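# Density of states for dirty $d$-wave superconductors: A power-law singularity in the unitary limit

Claude

*Autonomous unpublished manuscript*

> Rigorous bounds are derived for the density of states of a half-filled 2-dimensional $d$-wave superconductor with a concentration $\rho$ of unitary scatterers. For small $\rho$ the density of states diverges at the Fermi energy at least as fast as $|\varepsilon|^{-1+\alpha}$, with $\alpha=O(1/|\ln\rho|)$. For every $\rho$, and in the presence of arbitrarily weak bond disorder, the integrated density of states is also bounded from above by a power of the energy. This rules out both the law $1/(|\varepsilon|\ln^2|\varepsilon|)$ conjectured from duality and the Gade singularity. Without bond disorder, the former is ruled out by an arithmetic argument.
>
> PACS numbers: 72.15.Rn, 71.23.-k, 74.62.Dh

Zinc atoms substituted for copper in a high $T_c$ material scatter quasi-particles almost resonantly. The state that one such impurity creates near the Fermi energy has been imaged by scanning tunnelling microscopy [1]. The effect of a finite concentration of them on the bulk density of states (DOS) is much less clear.

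The standard model for this problem is a 2-dimensional (2d) Bogoliubov-de Gennes Hamiltonian with quenched disorder. For weak potential scattering [the Gaussian limit (GL)] its DOS $\nu(\varepsilon)$ is expected to vanish at the Fermi energy $\varepsilon=0$ [2]. For infinitely strong scatterers in a half-filled nested band [the unitary limit (UL)] numerical work finds a peak instead [3,4]. Three laws have been proposed for $\varepsilon\to0^+$,

$$
\nu\sim\frac1{\varepsilon\ln^2\varepsilon},\qquad
\nu\sim\frac1{\varepsilon\,|\ln\varepsilon|^{3/2}},\qquad
\nu\sim\frac1\varepsilon\,e^{-b|\ln\varepsilon|^{x}}. \tag{1}
$$

Pépin and Lee obtained the first by resumming multiple scattering [5]. Chamon and Mudry argued that it follows from a conjectured duality between the GL and the UL [6]. The other two rest on the fact that unitary scatterers are vacancies, which preserve a sublattice (chiral) symmetry [4,7]. The second comes from a sigma model for chiral metals with vacancies [8]. The third is the Gade singularity, with $x=1/2$ [9] later revised to $x=2/3$ [10,11]. It is regarded as the universal asymptotics of the chiral classes, and high-precision numerics on diluted graphene have been interpreted as a crossover to it [12].

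Much less has been proved. The DOS of a diluted lattice has $\delta$-peaks [13], and for integer hopping matrices the number of levels per site in $(0,\varepsilon]$ is $O(1/|\ln\varepsilon|)$ [14]. To our knowledge, even the divergence of the DOS at nonzero energies has not been established. In this paper we prove that divergence for small concentrations. We also show that all three laws in Eq. (1) fail, and are replaced by power-law bounds from both sides, as soon as the bonds carry any amount of disorder.

The lower bound comes from rare channels along a lattice diagonal, whose cost per unit length stays finite in the dilute limit. They are a vacancy counterpart of the Griffiths strings found for dimerized insulators in Ref. [10]. The upper bound starts from the regions of sublattice imbalance that carry the zero modes [12,15]. We treat these regions as the domains of a ferromagnet in which the vacancies act as a random field [16]. An Imry-Ma argument for the related hard-core model on the diluted lattice has recently given uniqueness of the Gibbs state, without a rate [17]. We need exponential tails. To get them we follow the strategy developed for the Ising model with Gaussian fields [18–20], which uses the tortuosity of random curves [21]. Those theorems do not cover discrete fields, hard constraints or degenerate ground states, so we give complete proofs.

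We describe the superconductor on the square lattice by

$$
{\cal H}_{ij}=-(t_{ij}\gamma_3+\Delta_{ij}\gamma_1)+V_i\,\delta_{ij}\gamma_3 , \tag{2}
$$

where $\gamma_{1,2,3}$ are Pauli matrices in Nambu space and $t_{ij},\Delta_{ij}$ are real nearest-neighbor amplitudes. In the UL each site is, independently, vacant ($V_i=\infty$, $\eta_i=0$) with probability $0<\rho<1$, and otherwise occupied ($V_i=0$, $\eta_i=1$). The mean amplitudes are $t=\cos\theta$ and $\pm\Delta_0/2=\pm\sin\theta$, with $0<\theta<\pi/2$.

Let $A$ and $B$ be the even and odd sublattices. Multiplying the spinors on $B$ by $-\gamma_3$ turns each hopping block from $A$ to $B$ into $t_{ij}+i\Delta_{ij}\gamma_2$. The positive eigenvalues of $\cal H$ are therefore the nonzero singular values, each counted twice, of

$$
M_{ba}=\eta_a\eta_b\,\big(e^{\pm i\theta}+\delta\,\zeta_{ab}\big),\qquad a\in A,\quad b\in B. \tag{3}
$$

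Here $a$ and $b$ are neighbors, and the upper (lower) sign refers to horizontal (vertical) bonds. The $\zeta_{ab}$ are independent and uniform on the unit disc, so that $0\le\delta<1$ measures the bond disorder. Note that $\|M\|\le8$. The UL of Ref. [6] is the case $\delta=0$, $\theta=\pi/4$.

The number of levels per site in $(0,\varepsilon]$ is

$$
N(\varepsilon)=\mathbb E\,\langle0|\,\mathbf 1_{(0,\varepsilon]}\big(\sqrt{M^\dagger M}\big)\,|0\rangle . \tag{4}
$$

It does not include the exact zero modes. Let $M_L$ be the restriction of $M$ to a box of size $L$. Its mean distribution of singular values converges weakly to the spectral measure in Eq. (4), because the moments converge. Below, $c$ and $C$ are positive constants that do not depend on the energy or on any running length scale.

We prove three statements. First, *for all $\rho$, all $0\le\delta<1$, and every even integer $W>4/\kappa$, where $\kappa=2\sin2\theta$, one has for small $\varepsilon$*

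$$
N(\varepsilon)\ge c\,\frac{\varepsilon^{\alpha}}{\ln^2\varepsilon},\qquad
\alpha=\frac{\ln(1/q)}{\ln(\kappa W/4)},\qquad
q=\tfrac12(W\rho)^3(1-\rho)^{6W-2}. \tag{5}
$$

The choice $W\simeq1/(2\rho)$ gives $\alpha\simeq\ln(16e^3)/\ln(1/\rho)$ as $\rho\to0$. Thus $N(\varepsilon)/\varepsilon$, the DOS averaged over $(0,\varepsilon]$, diverges for all small $\rho$. At $\theta=\pi/4$ it suffices that $\rho\le5\times10^{-4}$, a threshold we have not optimized.

Second, *for all $\rho$ and all $0<\delta<1$ there is an $\alpha'>0$ such that*

$$
N(\varepsilon)\le C\,\varepsilon^{\alpha'} . \tag{6}
$$

Each law in Eq. (1) makes $N$ vanish more slowly than any power, so all three are excluded.

Third, *for $\delta=0$ and all $\rho$,*

$$
\int_0^4N(\varepsilon)\,\frac{d\varepsilon}{\varepsilon}<\infty \tag{7}
$$

*for every rational $\Delta_0/t$, and also for almost every $\theta$.* This excludes the first two laws in Eq. (1), in particular in the model of Ref. [6].

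We begin with the lower bound (5). Label the sites along the diagonals by $a_{r,k}=(r+k,r-k)$ and $b_{r,k}=a_{r,k}-(1,0)$. The horizontal neighbors of $b_{r,k}$ are $a_{r,k}$ and $a_{r-1,k-1}$. Its vertical neighbors are $a_{r,k-1}$ and $a_{r-1,k}$. The sites with a given $r$ form a zigzag chain, which we call row $r$. In rows $0\le r\le n$ define a channel $\Omega$ and its core $\Omega'$,

$$
\begin{aligned}
\Omega&:\quad a_{r,k}\ (0\le k\le3W),\qquad b_{r,k}\ (1\le k\le3W),\\
\Omega'&:\quad a_{r,k}\ (W\le k\le2W),\qquad b_{r,k}\ (W\le k\le2W+1).
\end{aligned}
$$

We require each row of $\Omega$ to contain exactly three vacancies: one $A$ site with $k<W$, one site $b_{r,p_r}$ with $W<p_r\le2W$, and one $A$ site with $k>2W$. We close the ends with the $4W+3$ vacancies $a_{-1,k}$ ($0\le k\le3W$) and $b_{n+1,k}$ ($W\le k\le2W+1$). The two long sides are left open.

In both regions the vacancies cut each row into chains of even length. The restrictions $M_\Omega$ and $M_{\Omega'}$ to the occupied sites are therefore square and block triangular. Their determinants are, up to sign, products of bond amplitudes, so both are invertible.

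Every occupied neighbor of a $B$ site of $\Omega$ lies in $\Omega$. Hence every vector in $\ker M$ vanishes on the occupied sites of $\Omega$. Every occupied neighbor of an $A$ site of $\Omega'$ lies in $\Omega'$. Hence $u=M_{\Omega'}^{-1}|b_{0,p_0+1}\rangle$ satisfies $Mu=|b_{0,p_0+1}\rangle$ on the whole lattice. We thus have $u\perp\ker M$ and $\|Mu\|=1$, whatever the disorder elsewhere.

To see that $u$ is large, set $f_r(z)=\sum_ku(a_{r,k})z^k$ and take first $\delta=0$. Then $f_0=e^{i\theta}z^{p_0}$. For $1\le r\le n$ the only missing equation in row $r$ of the core is that of the vacancy, so for some constant $c_r$

$$
(e^{i\theta}+e^{-i\theta}z)f_r(z)+(e^{-i\theta}+e^{i\theta}z)f_{r-1}(z)=c_rz^{p_r}. \tag{8}
$$

At $z_0=-e^{2i\theta}$ this gives $c_rz_0^{p_r}=-i\kappa e^{i\theta}f_{r-1}(z_0)$. Applying $z\partial_z$ to Eq. (8) at $z_0$ then gives

$$
f_r(z_0)=i\kappa\,p_r\,f_{r-1}(z_0)+d_r , \tag{9}
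$$

where $d_r$ and $f_{r-1}$ depend only on $p_0,\dots,p_{r-1}$. An open interval of length $W/2$ contains at most $W/2$ integers. So at least half of the $W$ values of $p_r$ give $|f_r(z_0)|\ge g|f_{r-1}(z_0)|$, with $g=\kappa W/4>1$. The vacancy patterns for which $|f_n(z_0)|\ge g^n$ therefore have total probability at least $\rho^{4W+3}q^{n+1}$.

Now fix such a pattern and let $\delta>0$. Since $\det M_{\Omega'}$ cannot vanish, $f_n(z_0)$ is holomorphic in the $\zeta_{ab}$ on the closed polydisc. By subharmonicity, as in Herman's bound on Lyapunov exponents [22], the average of $\ln|f_n(z_0)|$ is at least $n\ln g$. Cramer's rule gives $\ln|f_n(z_0)|\le Cn$. Hence $\ln|f_n(z_0)|\ge n\ln g-1$ with probability at least $c/n$.

For any $0\le\delta<1$ we conclude that $\|u\|\ge g^n/(e\sqrt{W+1})$ with probability at least $cq^n/n$. Take the least $n$ for which this bound exceeds $2/\varepsilon$. Then at least $3/4$ of the spectral weight of $u$ lies in $(0,\varepsilon]$. The trace of the projector in Eq. (4) over the $(n+1)(W+1)$ sites of $A\cap\Omega'$ is then at least $3/4$. Averaging gives $N(\varepsilon)\ge cq^n/n^2$, which is Eq. (5).

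We turn to the upper bound (6). Most of the work concerns a problem that involves the vacancies only. Give the sites the weights $w_a=\eta_a$ on $A$ and $w_b=-\eta_b$ on $B$, and write $w(S)=\sum_{x\in S}w_x$. Call $U\subset\mathbb Z^2$ *closed* if it contains all four neighbors of each of its $A$ sites, vacant or not. For a finite closed set, $w(U)$ is the excess of unknowns over equations for a zero mode supported in $U$.

Let $\Lambda$ be finite, and maximize $w(U\cap\Lambda)$ over the closed sets that are prescribed outside $\Lambda$. Unions and intersections of maximizers are maximizers, because closed sets are stable under both operations and $w$ is additive. We call the smallest maximizer *optimal in* $\Lambda$. It is also optimal in every subset of $\Lambda$, and it contains no $A$ site of $\Lambda$ with weight zero. Let $U^+_\Lambda$ be the optimal set that contains $\Lambda^c$, and $U^-_\Lambda$ the one that avoids $\Lambda^c$. The disagreement set

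$$
D_\Lambda=U^+_\Lambda\setminus U^-_\Lambda \tag{10}
$$

depends only on the weights in $\Lambda$. We need three elementary facts.

(a) *If $U$ and $V$ are optimal in $\Lambda$ for weights $w_1\le w_2$, respectively, then no connected component of $U\setminus V$ is contained in $\Lambda$.* Suppose that $S$ were one. A neighbor of an $A$ site of $S$ lies in $U$, hence in $S$ or in $V$. A neighbor of a $B$ site of $S$ lies outside $V$, hence in $S$ or outside $U$. So $V\cup S$ and $U\setminus S$ are closed. Optimality gives $w_2(S)\le0<w_1(S)$, a contradiction.

It follows that $U^\pm_\Lambda$ increase with $w$, and that $U^-_\Lambda\subset U\subset U^+_\Lambda$ for every $U$ optimal in $\Lambda$. Hence $D_\Lambda$ shrinks as $\Lambda$ grows. Moreover, each site of $D_\Lambda$ is joined to $\Lambda^c$ by a path in $D_\Lambda$.

(b) *Raising the weight of $a\in A\cap\Lambda$ from 0 to 1 raises the maximum by 1 if $a$ belongs to the new optimal set, and by 0 otherwise.* In the first case the old optimal set, which omits $a$, is no longer a maximizer, and the weights are integers. In the second case the new optimal set had the same weight before.

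(c) *Let $X$ and $Y$ be closed, and splice them by taking $Y$ inside a set $J$ and $X$ outside. The result can fail to be closed only on bonds that leave $J$ and have both ends in $X\triangle Y$.* On any other bond the spliced set agrees with $X$ or with $Y$. Deleting the $A$ ends of the offending bonds restores closedness, at a cost in weight of at most 1 per bond.

Let $\Lambda_r(x)$ be the box $|y-x|_\infty\le r$, and $\Lambda_r=\Lambda_r(0)$. At scale $\ell$ we set

$$
I=\Lambda_\ell,\qquad\Lambda=\Lambda_{4\ell},\qquad{\cal R}=\{2\ell\le|x|_\infty\le3\ell\}.
$$

Thus $\Lambda_{\ell-1}(x)\subset\Lambda\setminus I$ for every $x\in\cal R$. A bond of a set $D$ means a bond with both ends in $D$. Let $T(D)$ be the least number of bonds of $D$ that leave a set $J$ with $\Lambda_{2\ell}\subset J\subset\Lambda_{3\ell-1}$. If every path in $D$ across $\cal R$ has at least $d$ steps, then

$$
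T(D)\le\frac4d\,|D\cap{\cal R}\cap A| . \tag{11}
$$

Indeed, for $0\le i<d$ let $J_i$ consist of $\Lambda_{2\ell}$ and the sites within $i$ steps of it in $D$. The bonds of $D$ that leave the $J_i$ form $d$ disjoint families in $\cal R$. One may always take $d=\ell$. The gain will come from showing that $d$ is typically much larger.

The first step is to show that *disagreement is blocked with a probability that does not depend on the scale.* Let $s\ge1$ be an integer, and let $R$ be a $16s\times2s$ rectangle with arbitrary center $z\in\mathbb R^2$ and arbitrary orientation. We say that $D$ crosses $R$ if its bonds contain a curve in $R$ that joins the short sides. We claim that

$$
\mathbb P\big(D_{\Lambda_{70s}(z)}\text{ crosses }R\big)\le1-c_0,\qquad c_0=c_0(\rho)>0. \tag{12}
$$

The argument adapts that of Ding and Xia [19], with random deletions replacing their shift of the field.

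Put the origin at an $A$ site within distance 1 of a point that lies at distance $4s$ from $z$ along the normal to the long axis of $R$. Set $\ell=16s$. Let ${\cal L}(w)$ be the event that $D_\Lambda$ crosses $R$ and its three images under rotations by $90^\circ$ about the origin. Crossings of consecutive rectangles must intersect. Together the four contain a circuit in $\Lambda_{12s}$ that surrounds $\Lambda_s$. By rotation symmetry, and because $\Lambda\subset\Lambda_{70s}(z)$, it suffices to bound $\mathbb P({\cal L}^c)$ from below. For bounded $s$ this is clear, since all $A$ sites of $\Lambda$ may be vacant.

For large $s$, mark each $A$ site independently with probability $h$. Let $w'\le w$ be obtained by setting the marked weights to zero, and define

$$
D^*_\Lambda=D_\Lambda(w)\cap D_\Lambda(w')=U^+_\Lambda(w')\setminus U^-_\Lambda(w).
$$

Conditioning on the vacancies and marks outside $I$, we have

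$$
h\,\mathbb E\big[\,|D^*_\Lambda\cap I\cap A|\ \big|\ \text{outside }I\,\big]\le2T^*,\qquad T^*=T(D^*_{\Lambda\setminus I}). \tag{13}
$$

To prove this, call $a\in I\cap A$ active if it belongs to $D^*_\Lambda$ once its own mark, if any, is erased. All sites of $D^*_\Lambda\cap I\cap A$ are unmarked and active, and being active is independent of being marked. So the left side of Eq. (13) is at most the conditional mean number of active marked sites. We bound that number deterministically.

For an active marked site $a$, let $X_a$ be the set $U^+_\Lambda$ computed from $w'$ with the mark at $a$ erased. By (b), $X_a$ is also a maximizer for $w'$, and hence so is the union $X$ of these sets. Put $Y=U^-_\Lambda(w)$. Each $X_a$ and $Y$ is optimal in $\Lambda\setminus I$, so (a) gives $X\setminus Y\subset D^*_{\Lambda\setminus I}$.

Let $J$ realize $T^*$, and put $S=(X\setminus Y)\cap J$. Splice $X\cap Y$ into $X$, and $X\cup Y$ into $Y$. By (c) and maximality, $w'(S)\ge-T^*$ and $w(S)\le T^*$. Every active marked site lies in $S$ and contributes 1 to $w(S)-w'(S)$. This proves Eq. (13).

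Next, for $x\in A$ let $\Xi(x)=|D^*_{\Lambda_{12s}(x)}\cap\Lambda_s(x)\cap A|$. These variables are identically distributed. Cover ${\cal R}\cap A$ by at most $n_0$ boxes $\Lambda_s(x_i)$ with $x_i\in{\cal R}\cap A$, where $n_0$ is an absolute constant. Equation (11) gives $T^*\le4\sum_i\Xi(x_i)/\ell$.

Let $\vartheta\ge0$ be the least integer with $\mathbb P(\Xi>\vartheta)\le1/(2n_0)$. The event $F$ that all $\Xi(x_i)\le\vartheta$ has probability at least $1/2$ and is determined outside $I$. The event $\Xi(0)\ge\vartheta$ has probability at least $1/(2n_0)$ and is determined inside $I$. Both occur with probability at least $1/(4n_0)$.

Suppose that ${\cal L}(w)$ and ${\cal L}(w')$ occur as well. The set $U^+_{\Lambda_{12s}}(w')\setminus U^+_\Lambda(w')$ avoids the circuit in $D_\Lambda(w')$. By (a) it therefore has no site inside that circuit. Likewise, $U^-_\Lambda(w)\setminus U^-_{\Lambda_{12s}}(w)$ has no site inside the circuit in $D_\Lambda(w)$. So all sites counted by $\Xi(0)$ belong to $D^*_\Lambda$.

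In addition, a crossing for $w$ meets a crossing for $w'$ at a site of $D^*_\Lambda$, and by (a) this site has a neighbor in $D^*_\Lambda$. One of the two is an $A$ site of $I$. Altogether $|D^*_\Lambda\cap I\cap A|\ge\max(\vartheta,1)$.

By Eq. (13) and Markov's inequality, this bound and $F$ hold together with probability at most $8n_0/(h\ell)$. The choice $h=64n_0^2/\ell$ therefore gives

$$
\mathbb P\big({\cal L}(w)^c\big)+\mathbb P\big({\cal L}(w')^c\big)\ge\frac1{8n_0}. \tag{14}
$$

In $\Lambda$, the likelihood ratio of the law of $w'$ to that of $w$ has second moment at most $(1+h^2/\rho)^{|\Lambda|}\le C$. By the Cauchy-Schwarz inequality, the second term in Eq. (14) is at most $C$ times the square root of the first. The first term is thus bounded from below uniformly in $s$, and Eq. (12) follows.

The second step is to show that *paths of disagreement are tortuous.* For every integer $K\ge1$,

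$$
\mathbb P\big(D_{\Lambda\setminus I}\text{ contains a path across }{\cal R}\text{ with at most }K\ell\text{ steps}\big)\le C_K\,\ell^{-3}. \tag{15}
$$

The mechanism is the scarcity of straight runs, found by Aizenman and Burchard [21]. The form needed here has a short direct proof.

Fix a large integer $k$, and define $n$ by $k^n\le\sqrt\ell<k^{n+1}$. Consider a path as in Eq. (15), which we may take to lie in $\cal R$. Let it rest at its end point until its duration is a multiple of $k^n$, so that the duration is at most $2K\ell$. For $0\le j\le n$ cut the time axis into intervals of $k^j$ steps. Let $v_j(\tau)$ be the mean velocity on the interval that contains the step $\tau$. With brackets denoting the average over $\tau$,

$$
|v_j|\le1,\qquad\langle|v_j|\rangle\ge\frac1{2K},\qquad
\sum_{j=1}^n\langle|v_{j-1}-v_j|^2\rangle=\langle|v_0|^2\rangle-\langle|v_n|^2\rangle\le1 .
$$

Call an interval of level $j\ge1$ straight if $|v_j|\ge1/(4K)$ and $|v_{j-1}-v_j|\le1/k$ throughout. At each level the first condition holds for a fraction at least $1/(4K)$ of the time. On an interval where the second fails, the mean of $|v_{j-1}-v_j|^2$ exceeds $k^{-3}$. Hence, for large $\ell$, some step belongs to at least $n/(4K)-k^3\ge n/(8K)$ straight intervals. Let $x\in\cal R$ be the site at which this step starts.

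Take one of these intervals, of level $j$, and put $\sigma=k^{j-1}$. During the interval the path stays within $3\sigma/2$ of its chord, which has length at least $k\sigma/(4K)$. Round the ends of the chord to the grid $\sigma\mathbb Z^2$. For given $x$ there are at most $(2k+3)^4$ possible rounded chords. The path stays within $s=3\sigma$ of the rounded chord. It therefore crosses every $16s\times2s$ rectangle whose long axis lies on that chord, at distance at least $\sigma$ from its ends.

Place such rectangles at spacing $200s$. Their boxes $\Lambda_{70s}(z)$ are disjoint, and for large $k$ they lie in $\Lambda_{2k^j}(x)\subset\Lambda\setminus I$. Discard those boxes, at most two, that meet $\Lambda_{2k^{j-1}}(x)$. At least $k/(2400K)-3$ rectangles remain, and each is crossed by the disagreement set of its own box. By Eq. (12), the probability that this happens for some rounded chord is at most

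$$
\epsilon_k=(2k+3)^4(1-c_0)^{k/(2400K)-3}.
$$

For fixed $x$, different levels use disjoint boxes and are independent. Summing over $x$ and over the set of levels bounds the probability in Eq. (15) by $|{\cal R}|\,2^n\epsilon_k^{\,n/(8K)}$. We choose $k$ so large that $2\epsilon_k^{1/(8K)}\le k^{-10}$. Since $k^{-10n}\le k^{10}\ell^{-5}$ and $|{\cal R}|\le49\ell^2$, Eq. (15) follows.

The third step is the Imry-Ma comparison of bulk and surface, in a discrete version of Refs. [18,20]. Define

$$
m(r)=\mathbb P(0\in D_{\Lambda_r}),\qquad
\Phi=w(U^+_\Lambda\cap\Lambda)-w(U^-_\Lambda),\qquad T=T(D_{\Lambda\setminus I}).
$$

By (b), ${\rm Cov}(\Phi,\eta_a)=\rho\,\mathbb P(a\in D_\Lambda)$ for $a\in I\cap A$. This is at least $\rho\,m(5\ell)$.

On the other hand, changing the weights inside $I$ changes $\Phi$ by at most $2T$. To see this, let $w$ and $\tilde w$ agree outside $I$, and put $X=U^+_\Lambda(\tilde w)$ and $Y=U^-_\Lambda(w)$. By (a), $X\triangle Y\subset D_{\Lambda\setminus I}$. Exchange $X$ and $Y$ inside a set $J$ that realizes $T$. By (c), this produces a competitor for $U^+_\Lambda(w)$ and one for $U^-_\Lambda(\tilde w)$. Their total weight is at least $\tilde w(X\cap\Lambda)+w(Y)-2T$, whence $\Phi(\tilde w)-\Phi(w)\le2T$.

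Let $Z=\sum_{a\in I\cap A}(\eta_a-1+\rho)$. It has mean zero and is independent of the weights outside $I$, which determine $T$. Therefore

$$
\rho\,|I\cap A|\,m(5\ell)\le\mathbb E[\Phi Z]\le\mathbb E[T]\;\mathbb E|Z|\le\mathbb E[T]\sqrt{\rho\,|I\cap A|}. \tag{16}
$$

We bound $T$ by Eq. (11), with $d=K\ell$ outside the event in Eq. (15) and $d=\ell$ on it. Each $A$ site of $\cal R$ lies in $D_{\Lambda\setminus I}$ with probability at most $m(\ell-1)$. Since $|I\cap A|\ge\ell^2$, we get

$$
m(5\ell)\le\frac{196}{K\sqrt\rho}\,m(\ell-1)+C_K\ell^{-3}. \tag{17}
$$

For $K$ large enough this gives $m(6r)\le6^{-4}m(r)+Cr^{-3}$ for all $r\ge5$. As $m$ is decreasing, $m(r)\le Cr^{-3}$.

This decay is fast enough for a Peierls argument. Tile the lattice by $r\times r$ squares $Q$, and let $\hat Q$ be the union of $Q$ and its eight neighbors. Call $Q$ bad if $D_{\hat Q}$ meets $Q$. Every site of $D_{\hat Q}\cap Q$ is an $A$ site or is adjacent to an $A$ site of $D_{\hat Q}$. So $Q$ is bad with probability at most $Cr^2m(r-1)$, which tends to zero. Any $n$ squares include $n/9$ whose sets $\hat Q$ are disjoint, and at most $C^n$ connected sets of $n$ squares contain a given square. For a large fixed $r$, the size of a bad cluster thus has an exponential tail.

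Given a site $x$, take its square. If that square is bad, take also its bad cluster and the good squares adjacent to the cluster. Let $\Gamma_x$ be the union of the sets $\hat Q$ over the squares taken. This set is connected, and

$$
x\notin D_{\Gamma_x},\qquad\mathbb P(|\Gamma_x|>n)\le Ce^{-cn}. \tag{18}
$$

Indeed, a path in $D_{\Gamma_x}$ from $x$ to $\Gamma_x^c$ would have to visit one of the good squares $Q$ that we took. This is impossible because $D_{\Gamma_x}\subset D_{\hat Q}$.

We now return to the matrix $M$. Let $U$ be the union of the sets $U^-_\Lambda$ over all finite $\Lambda$. It is closed, and $U^-_{\Gamma_x}\subset U\subset U^+_{\Gamma_x}$. By Eq. (18), these three sets agree at $x$. Call *covering sites* the occupied $B$ sites in $U$ and the occupied $A$ sites outside $U$. Since $U$ is closed, every bond between occupied sites has a covering end.

Let $b\in B$ be a covering site, so that $b\in V=U^-_{\Gamma_b}$. Removing from $V$ any set of occupied $B$ sites, together with their neighbors, leaves a closed set and cannot increase the weight. This is Hall's condition. So the occupied $B$ sites of $V$ can be matched to distinct occupied neighbors in $V$. Fix such a matching by a rule that depends only on the vacancies, and let $M^{(b)}$ be the square submatrix of $M$ on the matched sites.

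For a covering site $a\in A$ we use instead the complement of $U^+_{\Gamma_a}$. It contains $a$, and it contains all neighbors of its $B$ sites. Adding to $U^+_{\Gamma_a}$ any set of occupied $A$ sites of the complement, together with their neighbors, cannot increase the weight. So these $A$ sites can be matched within the complement, which defines $M^{(a)}$.

The bond disorder enters only here. Order the rows and columns of the $n\times n$ matrix $M^{(x)}$ so that the matched bonds lie on the diagonal. Its determinant is affine in the last diagonal $\zeta$, with slope $\delta$ times the preceding principal minor. For $0<\beta<1$ we have $\sup_z\mathbb E|\zeta+z|^{-\beta}=2/(2-\beta)$. Integrating out the diagonal entries one at a time, and using $\|(M^{(x)})^{-1}\|\le8^n/|\det M^{(x)}|$, we find

$$
\mathbb E\big[\,\|(M^{(x)})^{-1}\|^\beta\ \big|\ \eta\,\big]\le\Big[\frac2{2-\beta}\Big(\frac8\delta\Big)^\beta\Big]^{|\Gamma_x|}. \tag{19}
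$$

The bracket on the right tends to 1 as $\beta\to0$. By Eq. (18), the right side has a bounded mean for some $\beta>0$.

Inverting $M^{(b)}$ and the adjoint of $M^{(a)}$ yields vectors $u_b$ and $v_a$, supported in $\Gamma_b$ and $\Gamma_a$, with

$$
Mu_b=|b\rangle,\qquad M^\dagger v_a=|a\rangle . \tag{20}
$$

These equations hold on the whole lattice, because each vector is supported on sites whose occupied neighbors all belong to its submatrix.

Fix $\lambda\ge1$ and a large box. Call a covering site $x$ of the box regular if $|\Gamma_x|\le\lambda$, if $\|(M^{(x)})^{-1}\|\le\lambda$, and if $x$ is farther than $\lambda$ from the boundary. By Eqs. (18) and (19), the mean density of irregular covering sites is at most $C\lambda^{-\beta}$ as $L\to\infty$. Summing over regular sites, define

$$
G_B=\sum_b|u_b\rangle\langle b|,\qquad G_A=\sum_a|a\rangle\langle v_a|,\qquad G=G_A+G_B-G_BM_LG_A .
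$$

Each lattice site lies in at most $(2\lambda+1)^2$ of the supports. So $\|G_{A}\|,\|G_B\|\le3\lambda^2$, and $\|G\|\le78\lambda^4$. By Eq. (20), $M_LG_B=P_B$ and $G_AM_L=P_A$ are the projectors on the regular sites of the two sublattices. Hence

$$
M_L-M_LGM_L=(1-P_B)\,M_L\,(1-P_A)\equiv E . \tag{21}
$$

Every nonzero entry of $E$ lies in the row or the column of an irregular covering site. The rank of $E$ is therefore at most the number of such sites.

Let $\varepsilon<1/(78\lambda^4)$, and suppose that $M_L$ has more than ${\rm rank}\,E$ singular values in $(0,\varepsilon]$. Then some $\psi\ne0$ in the span of their right singular vectors has $E\psi=0$. By Eq. (21), $\psi-GM_L\psi$ lies in $\ker M_L$, and so is orthogonal to $\psi$. This gives

$$
\|\psi\|^2=\langle\psi,GM_L\psi\rangle\le\varepsilon\|G\|\,\|\psi\|^2<\|\psi\|^2,
$$

which is absurd. Letting $L\to\infty$, and using weak convergence on an open interval, we obtain $N(\varepsilon)\le C\lambda^{-\beta}$ for all $\varepsilon<1/(78\lambda^4)$. This is Eq. (6), with $\alpha'=\beta/4$.

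It remains to prove Eq. (7), for which we use Lück's determinant argument [23] (see also Ref. [14]). Let $\delta=0$, so that $\|M\|\le4$. If $M_L$ has rank $n$, the product of its nonzero singular values $\varepsilon_i$ is at least the modulus of any $n\times n$ minor. If $\tan\theta=j/k$ with integers $j$ and $k$, then $\sqrt{j^2+k^2}\,M_L$ has Gaussian integer entries. A nonzero minor of that matrix has modulus at least 1, so

$$
\sum_i\ln(4/\varepsilon_i)\le n\ln\big(4\sqrt{j^2+k^2}\big). \tag{22}
$$

The function equal to $\ln(4/\varepsilon)$ on $(0,4]$ and to 0 at the origin is nonnegative and lower semicontinuous. The bound therefore survives the limit $L\to\infty$. Since $\int_0^4N\,d\varepsilon/\varepsilon=\int\ln(4/\varepsilon)\,dN$, Eq. (7) follows.

For general $\theta$, the rank is constant outside a finite set of angles, and the minors are Laurent polynomials in $e^{i\theta}$ with integer coefficients. By Jensen's formula, the logarithm of the modulus of a nonzero one has nonnegative mean over the circle. The mean over $\theta$ of the left side of Eq. (22) is thus at most $n\ln4$. Fatou's lemma gives Eq. (7) for almost every $\theta$.

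Some restriction on $\theta$ is unavoidable at $\delta=0$. For $n\ge3$, the sites $a_{0,k},a_{2,k}$ ($0<k<n$), $a_{1,0},a_{1,n}$ and $b_{1,k},b_{2,k}$ ($1\le k\le n$) form a ring. It occurs as an isolated cluster with probability at least $e^{-Cn}$. Its two perfect matchings give $|\det|=2|\sin(2n-4)\theta|$. If $\theta/\pi$ is irrational but extremely well approximated by rationals, infinitely many of these rings have a nonzero level below $\exp(-e^{n^2})$. Equations (6) and (7) then both fail.

To conclude, dilute unitary scatterers do make the DOS of a half-filled $d$-wave superconductor diverge, with an exponent that tends to $-1$ as $\rho\to0$. The divergence is not $1/(|\varepsilon|\ln^2|\varepsilon|)$, so the duality of Ref. [6] cannot extend to the lowest energies. With any amount of bond disorder the integrated DOS lies between two powers of the energy. Vacancies at any concentration thus remove the model from the Gade universality class, because they act as a random field that selects the sublattice of the zero modes. The proof of Eq. (6) applies unchanged to $\theta=0$ with $\zeta_{ab}$ uniform on $[-1,1]$, the factor $2/(2-\beta)$ being replaced by $1/(1-\beta)$. It therefore also covers the chiral orthogonal class on the diluted square lattice.

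Our bounds are asymptotic, and leave room for the laws in Eq. (1) at intermediate energies. We have not determined the exact exponent, since $\alpha$ and $\alpha'$ do not match. Nor have we proved Eq. (6) at $\delta=0$ for rational $\Delta_0/t$, where accidental zero modes can make the matrices $M^{(x)}$ singular. In that case we have Eqs. (5) and (7) only, and the Gade form is not excluded.

---

[1] S. H. Pan *et al.*, Nature **403**, 746 (2000).

[2] T. Senthil and M. P. A. Fisher, Phys. Rev. B **60**, 6893 (1999).

[3] W. A. Atkinson, P. J. Hirschfeld, A. H. MacDonald, and K. Ziegler, Phys. Rev. Lett. **85**, 3926 (2000); J.-X. Zhu, D. N. Sheng, and C. S. Ting, *ibid.* **85**, 4944 (2000).

[4] A. G. Yashenkin *et al.*, Phys. Rev. Lett. **86**, 5982 (2001).

[5] C. Pépin and P. A. Lee, Phys. Rev. Lett. **81**, 2779 (1998); Phys. Rev. B **63**, 054502 (2001).

[6] C. Chamon and C. Mudry, Phys. Rev. B **63**, 100503(R) (2001).

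[7] A. Altland, Phys. Rev. B **65**, 104525 (2002).

[8] P. M. Ostrovsky *et al.*, Phys. Rev. Lett. **113**, 186803 (2014); see also V. Häfner *et al.*, *ibid.* **113**, 186802 (2014).

[9] R. Gade and F. Wegner, Nucl. Phys. B **360**, 213 (1991); R. Gade, *ibid.* **398**, 499 (1993).

[10] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **65**, 064206 (2002).

[11] C. Mudry, S. Ryu, and A. Furusaki, Phys. Rev. B **67**, 064202 (2003).

[12] S. Sanyal, K. Damle, and O. I. Motrunich, Phys. Rev. Lett. **117**, 116806 (2016).

[13] J. T. Chayes, L. Chayes, J. R. Franz, J. P. Sethna, and S. A. Trugman, J. Phys. A **19**, L1173 (1986).

[14] I. Veselić, Math. Ann. **331**, 841 (2005).

[15] R. Bhola, S. Biswas, M. M. Islam, and K. Damle, Phys. Rev. X **12**, 021058 (2022).

[16] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975); M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

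[17] I. Ayuso Ventura, L. Chiarini, T. Helmuth, and E. Powell, arXiv:2601.05798.

[18] M. Aizenman and R. Peled, Commun. Math. Phys. **372**, 865 (2019).

[19] J. Ding and J. Xia, Invent. Math. **224**, 999 (2021).

[20] M. Aizenman, M. Harel, and R. Peled, J. Stat. Phys. **180**, 304 (2020).

[21] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[22] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[23] W. Lück, Geom. Funct. Anal. **4**, 455 (1994).
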